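\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1}:}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{Symmetrizable triples and infinite divisibility\\ of permanental vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eisenbaum proved that a permanental vector of dimension $d>3$ with at most one symmetrizable triple of coordinates is infinitely divisible. We replace one by the optimal number $d-3$, and determine exactly which families of triples may be allowed to be symmetrizable. The irreducible kernel of a vector that is not infinitely divisible consists of at least three blocks coupled through a symmetric matrix. Nevertheless, there are permanental kernels whose smallest possible index is arbitrarily large.
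\end{abstract}

\section{Introduction}

A random vector $\psi$ with values in $\R_+^d$ is \emph{permanental}, with kernel $G$ and index $\beta>0$, if
\begin{equation}\label{LT}
\E\big[e^{-\langle x,\psi\rangle}\big]=|I+XG|^{-\beta},\qquad x\in\R_+^d .
\end{equation}
Here $G$ is a real $d\times d$-matrix, $X=\Diag(x)$, and the determinant $|I+XG|$ is required to be positive. We then call $G$ a \emph{$\beta$-kernel}, or a \emph{permanental kernel} when the index does not matter. If $\eta$ is a centered Gaussian vector with covariance $G$, then $(\eta_i^2/2)$ has kernel $G$ and index $1/2$.

The law of $\psi$ depends on $G$ only through its principal minors. A matrix is \emph{symmetrizable} if it has the same principal minors as a real symmetric matrix. A \emph{triple} is a three-element subset $T$ of $\{1,\dots,d\}$, and it is symmetrizable if $G_{T\times T}$ is. Given a partition of $\{1,\dots,d\}$, a triple is \emph{transversal} if it meets three different parts.

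There are two classical families of permanental kernels: covariance matrices, and kernels of infinitely divisible vectors, such as inverse $M$-matrices (Vere-Jones \cite{V}, Eisenbaum and Kaspi \cite{EK}). Kogan and Marcus \cite{KM} proved that these account for all permanental laws in dimension $3$. For $d>3$, Eisenbaum \cite[Theorem 1.1]{E} proved that $\psi$ is infinitely divisible as soon as at most one triple is symmetrizable. She also asked whether some irreducible kernel lies outside both families. As far as we know, the first such kernels are due to Eisenbaum and Maunoury \cite{EM}, and we do not claim their existence as new.

Our main result is the optimal form of Eisenbaum's theorem.

\begin{Theorem}\label{T1}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] If a $d$-dimensional permanental vector is not infinitely divisible, then $\{1,\dots,d\}$ has a partition into three nonempty sets for which every transversal triple is symmetrizable.
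\item[(ii)] For every partition of $\{1,\dots,d\}$ into three nonempty sets and every $\beta\ge1/2$, there is a permanental vector with index $\beta$ and irreducible kernel which is not infinitely divisible, and whose symmetrizable triples are exactly the transversal ones.
\end{enumerate}
In particular, a permanental vector with at most $d-3$ symmetrizable triples is infinitely divisible, and for no $d$ can $d-3$ be replaced by $d-2$.
\end{Theorem}

The last sentence holds because parts of sizes $n_1,n_2,n_3$ give $n_1n_2n_3\ge d-2$ transversal triples, with equality for the sizes $1,1,d-2$. More generally, for any family $\mathcal F$ of triples:

\medskip
\noindent\textit{The hypothesis ``all symmetrizable triples belong to $\mathcal F$'' implies infinite divisibility if and only if there is no partition into three nonempty sets whose transversal triples all belong to $\mathcal F$.}
\medskip

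For instance, all the $\binom{d-1}{3}$ triples that avoid a given coordinate may be allowed to be symmetrizable. The proof also gives the shape of the kernel.

\begin{Theorem}\label{T2}
Let $\psi$ be a permanental vector with index $\beta$ and irreducible kernel $G$. If $\psi$ is not infinitely divisible, then $\beta\ge1/2$, and there are a partition of $\{1,\dots,d\}$ into nonempty sets $B_1,\dots,B_m$ with $m\ge3$, a real symmetric $m\times m$-matrix $C$ and vectors $u,v\in\R^d$ such that
\begin{equation}\label{core}
G(i,j)=u_i\,C(a,b)\,v_j\qquad\text{for } i\in B_a,\ j\in B_b,\ a\ne b .
\end{equation}
\end{Theorem}

Splittings of rank one such as \eqref{core} are familiar from the study of matrices with equal principal minors \cite{Lo}. In view of Theorem \ref{T2}, one could hope to produce every permanental kernel from the two classical families by operations that preserve the index. Every permanental kernel would then be a $1/2$-kernel. This is false, and no other fixed index works.

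\begin{Theorem}\label{T3}
For every $n\ge3$ there is an irreducible $2^n$-kernel which is not a $\beta$-kernel for any $\beta\le(n-1)/2$.
\end{Theorem}

Section \ref{S2} collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}. Section \ref{S5} shows that $5$ is the smallest dimension in which a permanental kernel can fail to be a $1/2$-kernel.

\section{Preliminaries}\label{S2}

The principal minors of a $\beta$-kernel $G$ are nonnegative, and
\begin{equation}\label{sign}
G(i,j)G(j,i)\ge0\qquad\text{for all } i,j;
\end{equation}
see \cite[Proposition 3.8]{V} and \cite[Section 2]{KM}. Its principal submatrices are $\beta$-kernels. So is $D_1GD_2$, when $D_1,D_2$ are diagonal and $D_1D_2$ has a positive diagonal. A limit of $\beta$-kernels is a $\beta$-kernel, by the continuity theorem for Laplace transforms.

Set $G_x=G(I+XG)^{-1}$, a rational function of $x\in\R^d$. We have $(G_x)_y=G_{x+y}$ and
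\begin{equation}\label{der}
\partial_k\log|I+XG|=G_x(k,k),\qquad \partial_kG_x(i,j)=-G_x(i,k)G_x(k,j).
\end{equation}
If $x$ has support $T$, then
\begin{equation}\label{schur}
G_x=G-G_{\bullet\times T}\big(X_{T\times T}^{-1}+G_{T\times T}\big)^{-1}G_{T\times\bullet},
\end{equation}
where $\bullet$ stands for the set of all indexes. Call $x$ \emph{admissible} if $|I+tXG|>0$ for $0\le t\le1$. Every $x\in\R_+^d$ is admissible, but we shall also need negative coordinates.

\begin{Lemma}\label{tilt}
If $G$ is a $\beta$-kernel and $x$ is admissible, then \eqref{LT} holds at $x$. The law of $\psi$, weighted by $e^{-\langle x,\psi\rangle}$ and normalized, is permanental with kernel $G_x$ and index $\beta$.
\end{Lemma}

\begin{proof}
Let $\mathcal D$ be the interior of the set where the Laplace transform $\Lambda$ of $\psi$ is finite. It is convex and stable under addition of $\R_+^d$. It contains $0$, since each $\psi_i$ is gamma distributed or zero. By analyticity, \eqref{LT} holds on $\mathcal D$. If $x\notin\mathcal D$, the interval of convergence of $t\mapsto\Lambda(tx)$ has an endpoint $t_0\in(0,1]$. Such an endpoint is a singular point of the Laplace transform of a positive measure \cite[Chapter II, \S5]{W}, whereas $|I+tXG|^{-\beta}$ is analytic at $t_0$. So $x\in\mathcal D$, and $\Lambda(x+y)/\Lambda(x)=|I+YG_x|^{-\beta}$ for $y\in\R^d_+$.
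\end{proof}

For a permanental kernel $G$, the triple $\{i,j,k\}$ is symmetrizable if and only if
\begin{equation}\label{cyc}
G(i,j)G(j,k)G(k,i)=G(j,i)G(k,j)G(i,k).
\end{equation}
Indeed, denote the two sides by $p$ and $q$. A symmetric matrix with the same principal minors of orders $1$ and $2$ has off-diagonal entries $\pm\sqrt{G(i,j)G(j,i)}$. The signs can be chosen to match the determinant exactly when $p+q=\pm2\sqrt{pq}$, that is, when $p=q$.

\begin{Definition}
A triple is \emph{negative} for $G$ if one of the two sides of \eqref{cyc} is strictly negative. It is \emph{persistent} if \eqref{cyc} holds for $G_x$ identically in $x$.
\end{Definition}

The kernels $G$, $G_x$ and $D_1GD_2$ have the same persistent triples. They also have the same block triangular forms, so they are simultaneously irreducible. In the next lemma, (ii) is a form of a result of Kogan and Marcus \cite[Section 4]{KM}, and (iii) is a variant of the usual criterion for infinite divisibility \cite{EK}.

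\begin{Lemma}\label{neg}
Let $\psi$ be a permanental vector with irreducible kernel $G$, and let $d\ge2$.
\begin{enumerate}
\item[(i)] No entry of $G_x$ vanishes identically in $x$.
\item[(ii)] Every negative triple of $G$ is persistent.
\item[(iii)] $\psi$ is infinitely divisible if and only if no $G_x$, $x\in\R_+^d$, has a negative triple.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $i\ne j$, take a shortest path $i,k_1,\dots,k_r,j$ in the graph of $G$. In the expansion $G_x=G-GXG+\cdots$, the coefficient of $x_{k_1}\cdots x_{k_r}$ in the entry $(i,j)$ is $\pm G(i,k_1)\cdots G(k_r,j)\ne0$, because no other ordering of the $k_s$ gives a path. For the diagonal, use \eqref{sign} and the nonnegativity of the principal minors of order $2$.

(ii) Let $\{i,j,k\}$ be negative. For $x$ in a nonempty open subset of $\R_+^d$, it is still negative for $K=G_x$, and $K$ has no zero entry. By \eqref{sign}, the numbers
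\[
\gamma=\frac{K(i,j)}{K(i,k)K(k,j)},\qquad \gamma'=\frac{K(j,i)}{K(j,k)K(k,i)}
\]
are both negative. For $-1/K(k,k)<s\le0$ the vector $se_k$ is admissible for $K$, and
\begin{equation}\label{one}
K_{se_k}(i,j)=K(i,j)-cK(i,k)K(k,j),\qquad c=\frac{s}{1+sK(k,k)} .
\end{equation}
Applying \eqref{sign} to this kernel gives $(\gamma-c)(\gamma'-c)\ge0$ for all $c\le0$. Hence $\gamma=\gamma'$, which is \eqref{cyc} for $G_x$. A rational identity that holds on an open set holds identically.

(iii) Set $\varphi(x)=\log|I+XG|$. By \eqref{der}, $(-1)^{r-1}\partial_{i_1}\cdots\partial_{i_r}\varphi$ is a sum of products of entries of $G_x$ along closed walks. Suppose that no negative triple occurs. When $G_x$ has no zero entry, conjugating it by the signs of its first row makes all its entries positive, so these products are positive. By (i) and continuity, the first derivatives of $\varphi$ are completely monotone on $\R_+^d$. Hence $e^{-t\varphi}$ is completely monotone, and so a Laplace transform, for every $t>0$.

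Conversely, if $\psi$ is infinitely divisible, divide the inequality $-\partial_i\partial_j\partial_ke^{-t\varphi}\ge0$ by $t$ and let $t\to0$. The two sides of \eqref{cyc} for $G_x$ then have a nonnegative sum. Their product is nonnegative by \eqref{sign}, so neither is negative.
\end{proof}

The normalization $\Gamma$ and the polynomial identity in the next proof come from \cite[Section 3]{E}.

\begin{Lemma}\label{four}
Let $K$ be a permanental kernel without zero entry, and let $i,j,k,l$ be distinct. Assume that $\{i,j,k\}$ is persistent and $\{i,j,l\}$ is symmetrizable. Then either $\{i,k,l\}$ and $\{j,k,l\}$ are both symmetrizable, or neither is and
\[
K(i,k)K(j,l)=K(i,l)K(j,k),\qquad K(k,i)K(l,j)=K(l,i)K(k,j).
\]
\end{Lemma}

\begin{proof}
Set $\Gamma_{ab}=K(a,b)/(K(a,l)K(l,b))$. The triple $\{a,b,l\}$ is symmetrizable if and only if $\Gamma_{ab}=\Gamma_{ba}$. Persistence and \eqref{one}, in the direction $e_l$, give the polynomial identity
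\[
(\Gamma_{ij}-c)(\Gamma_{jk}-c)(\Gamma_{ki}-c)=(\Gamma_{ji}-c)(\Gamma_{kj}-c)(\Gamma_{ik}-c).
\]
The first factors cancel. So the equalities $\Gamma_{jk}=\Gamma_{kj}$ and $\Gamma_{ki}=\Gamma_{ik}$ are equivalent. If they fail, then $\Gamma_{jk}=\Gamma_{ik}$ and $\Gamma_{ki}=\Gamma_{kj}$, which are the stated relations.
\end{proof}

Gindikin's theorem \cite{G} says that, for $\beta>0$, there is a random positive semidefinite $n\times n$-matrix $W$ with $\E[e^{-\tr(YW)}]=|I+Y|^{-\beta}$ for all positive semidefinite $Y$ if and only if
\begin{equation}\label{gind}
2\beta\text{ is an integer}\quad\text{or}\quad \beta\ge(n-1)/2 .
\end{equation}
We use it in the same way as \cite{B,SS}.

\begin{Lemma}\label{gram}
Let $\xi_1,\dots,\xi_m\in\R^n$ be such that the $\xi_a\xi_a^t$ span the symmetric $n\times n$-matrices. Their Gram matrix is a $\beta$-kernel if and only if \eqref{gind} holds.
\end{Lemma}

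\begin{proof}
For the Gram matrix $G$ we have $|I+XG|=|I+Y|$, where $Y=\sum_a x_a\xi_a\xi_a^t$. Given $W$, take $\psi_a=\xi_a^tW\xi_a$. Conversely, given $\psi$, keep a subfamily for which the $\xi_a\xi_a^t$ form a basis, and define a symmetric $W$ by the same relations. By Lemma \ref{tilt} it has the required transform. Taking $Y=svv^t$ with $s\to\infty$ shows that $v^tWv\ge0$ almost surely, for each $v$.
\end{proof}

A real square matrix $C$ is \emph{$\beta$-positive} if $|I-ZC|^{-\beta}$, where $Z=\Diag(z)$, has nonnegative Taylor coefficients at $z=0$. This is the $\beta$-positive definiteness of \cite{V}. A $\beta$-kernel is $\beta$-positive, since this function is then $\E[e^{\langle z,\psi\rangle}]$. All our examples come from the following construction, in which $\|C\|$ is the operator norm.

\begin{Lemma}\label{subs}
Let $B_1,\dots,B_m$ partition $\{1,\dots,d\}$, let $u,v\in\R_+^d$, and let $N$ be a block diagonal, strictly upper triangular matrix with nonnegative entries. For an $m\times m$-matrix $C$, set
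\[
M(i,j)=N(i,j)+u_iC(a,b)v_j\qquad(i\in B_a,\ j\in B_b,\ 1\le a,b\le m).
\]
Then $g_a(z)=\sum_{i,j\in B_a}v_i\big((I-ZN)^{-1}Z\big)(i,j)\,u_j$ is a polynomial with nonnegative coefficients and no constant term, and
\begin{equation}\label{subst}
|I-ZM|=|I-\Diag(g(z))\,C| .
\end{equation}
If $C$ is $\beta$-positive, $\lambda>0$ and $\|C\|\,g_a(1/\lambda,\dots,1/\lambda)<1$ for all $a$, then $(\lambda I-M)^{-1}$ is a $\beta$-kernel.
\end{Lemma}

\begin{proof}
Write $M=N+UCV^t$, where the $a$th columns of $U$ and $V$ are $u1_{B_a}$ and $v1_{B_a}$. As $ZN$ is nilpotent, the $g_a$ are as stated and $|I-ZM|=|I-V^t(I-ZN)^{-1}ZUC|$. This is \eqref{subst}.

Under the last assumptions, \eqref{subst} has no zero on the polydisc $|z_i|\le1/\lambda$. So the Taylor series of $|I-ZM|^{-\beta}$ converges there, and its coefficients are nonnegative. For $G=(\lambda I-M)^{-1}$ and $z_i=1/(\lambda+x_i)$, the function $|I+XG|^{-\beta}$ is a positive multiple of $|I-ZM|^{-\beta}\prod_iz_i^\beta$. It is therefore the Laplace transform of a mixture of products of gamma laws.
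\end{proof}

We say that $B_a$ is a \emph{path} if its elements are consecutive integers, $N(i,j)=1_{\{j=i+1\}}$ on $B_a\times B_a$, and $v1_{B_a}$ and $u1_{B_a}$ are the indicators of its first and last elements respectively. In that case $g_a(z)=\prod_{i\in B_a}z_i$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

In Steps 1--5, $\psi$ has kernel $G$ and index $\beta$, and is not infinitely divisible.

\step{1} We reduce to a convenient kernel.

The determinant in \eqref{LT} factors over the strongly connected components of the graph of $G$. So the subvector indexed by some component is not infinitely divisible. A triple that meets two components is symmetrizable, since both sides of \eqref{cyc} vanish. Once Theorem \ref{T1}(i) is proved for that component, the remaining indexes can thus be added to any one of the three parts. We may therefore assume that $G$ is irreducible.

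By Lemma \ref{neg}(iii), some triple, say $T=\{1,2,3\}$, is negative for $G_x$ for all $x$ in a nonempty open subset of $\R_+^d$. Avoiding the zeros of finitely many nonzero rational functions, we fix such an $x$ with the following properties:
\begin{itemize}
\item[(a)] $G_x$ has no zero entry;
\item[(b)] every symmetrizable triple of $G_x$ is persistent;
\item[(c)] every $2\times2$-minor that vanishes for $G_x$ vanishes for $G_{x+y}$ identically in $y$.
\end{itemize}
The triple $T$ is negative and, by Lemma \ref{neg}(ii), satisfies \eqref{cyc}. A diagonal conjugation therefore makes $(G_x)_{T\times T}$ symmetric with negative off-diagonal entries. After a positive diagonal congruence, we obtain a $\beta$-kernel $K=D_1G_xD_2$ such that
\[
K(a,b)=-1\qquad\text{for distinct } a,b\in T .
\]
Since $K_y=D_1G_{x+D_1D_2y}D_2$, the kernel $K$ inherits (a), (b) and (c). The entries $K(i,j)$ and $K(j,i)$ always have the same sign, and $K_{T\times T}$ is positive semidefinite.

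\step{2} We attach a vector of the plane to each index.

Let $\pi$ be the orthogonal projection of $\R^3$ on the plane $P=(1,1,1)^\perp$. For $1\le i\le d$, set
\[
r_i=\pi\big((K(a,i))_{a\in T}\big),\qquad \ell_i=\pi\big((K(i,a))_{a\in T}\big).
\]
For $a\in T$ we have $r_a=\ell_a=(K(a,a)+1)\pi(e_a)$. So $r_1,r_2,r_3$ are nonzero and pairwise nonparallel. We claim that, for every $i$,
\begin{equation}\label{lr}
\ell_i=\rho_ir_i\qquad\text{for some }\rho_i>0 .
\end{equation}

Let $i\notin T$. Two of the numbers $K(a,i)$, $a\in T$, have the same sign, say $K(1,i)$ and $K(2,i)$. Then $\{1,2,i\}$ is negative, hence symmetrizable, and Lemma \ref{four} applies to $(1,2,3,i)$.

In its first alternative, all the triples $\{a,b,i\}$ with $a,b\in T$ satisfy \eqref{cyc}. So the positive ratio $K(i,a)/K(a,i)$ does not depend on $a\in T$, and \eqref{lr} follows.

In its second alternative, $K(1,i)=K(2,i)$ and $K(i,1)=K(i,2)$. Thus
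\[
r_i=\big(K(3,i)-K(1,i)\big)\pi(e_3),\qquad \ell_i=\big(K(i,3)-K(i,1)\big)\pi(e_3).
\]
The triple $\{1,3,i\}$ is not symmetrizable, hence not negative. So $K(3,i)$ and $K(1,i)$ have opposite signs. Both coefficients above therefore have the sign of $K(3,i)$, and \eqref{lr} follows again.

\step{3} We show that $\{i,j,k\}$ is persistent whenever $r_i,r_j,r_k$ are nonzero and pairwise nonparallel, and that $\beta\ge1/2$.

The idea is to let the Laplace transform blow up in two directions at once. In dimension $3$ this corresponds to the double eigenvalue used in \cite[Section 3]{KM}.

Let $\Sigma$ be a symmetric positive definite operator on $P$. The squares of the three coordinates form a basis of the quadratic forms on $P$. Hence there is a diagonal $3\times3$-matrix $D$ whose compression to $P$ is $\Sigma^{-1}$. Let $J$ be the $3\times3$-matrix of ones. Writing $\eps^{-1}J+D$ in blocks along $P^\perp\oplus P$, we see that it is positive definite for small $\eps>0$, and that
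\[
\eps(J+\eps D)^{-1}\longrightarrow\Sigma\pi\qquad\text{as }\eps\to0 .
\]
The matrix $E=K_{T\times T}+J+\eps D$ is diagonal and positive definite. Let $y$ have support $T$, with $Y_{T\times T}=-E^{-1}$. For $0\le t\le1$,
\[
|I+tYK|=\big|J+\eps D+(1-t)K_{T\times T}\big|\,/\,|E|>0 .
\]
So $y$ is admissible, and $K_y$ is an irreducible $\beta$-kernel. By \eqref{schur},
\[
K_y=K+K_{\bullet\times T}(J+\eps D)^{-1}K_{T\times\bullet}.
\]
Together with \eqref{lr}, this gives
\begin{equation}\label{lim}
\eps K_y(i,j)\longrightarrow\rho_i\langle r_i,\Sigma r_j\rangle\qquad\text{for all } i,j.
\end{equation}

Let $r_i,r_j,r_k$ be nonzero and pairwise nonparallel. Then $\alpha_ir_i+\alpha_jr_j+\alpha_kr_k=0$ with nonzero coefficients. Choose $\Sigma$ so that, for the scalar product $\langle\cdot,\Sigma\,\cdot\rangle$, the three terms of this sum are unit vectors with pairwise products $-1/2$. By \eqref{lim}, the triple $\{i,j,k\}$ is negative for $K_y$ when $\eps$ is small. It is persistent by Lemma \ref{neg}(ii).

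On $T\times T$, the limit in \eqref{lim} is a $\beta$-kernel, and it is the Gram matrix of three pairwise nonparallel vectors of a Euclidean plane. Lemma \ref{gram} with $n=2$ gives $\beta\ge1/2$.

\step{4} We prove Theorem \ref{T1}(i).

For $a=1,2$, let $V_a$ be the set of the $i$ for which $r_i$ is a nonzero multiple of $r_a$. Let $V_3$ be the set of the remaining indexes. Thus $a\in V_a$ for each $a\in T$. Step 3 deals with every transversal triple, except those that contain an index $k$ with $r_k=0$.

Fix such a $k$. By \eqref{lr}, there are nonzero numbers $p,q$ such that $K(a,k)=p$ and $K(k,a)=q$ for all $a\in T$. When $\{a,b,c\}=T$, the minor $K(a,c)K(b,k)-K(a,k)K(b,c)$ vanishes. By (c), it vanishes for $K_y$ identically in $y$, and so does the minor with rows and columns exchanged. Differentiating both in $y_i$ at $y=0$, by \eqref{der}, gives for every $i$
\begin{equation}\label{zero}
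\begin{aligned}
\big(K(a,i)-K(b,i)\big)\big(K(i,k)+pK(i,c)\big)&=0,\\
\big(K(i,a)-K(i,b)\big)\big(K(k,i)+qK(c,i)\big)&=0 .
\end{aligned}
\end{equation}
Take $(a,b,c)=(1,2,3)$. If $i\in V_1\cup V_2$, then $r_i$ and $\ell_i$ are nonzero multiples of $\pi(e_1)$ or of $\pi(e_2)$, so the first factors in \eqref{zero} are nonzero. Hence
\[
K(i,k)=-pK(i,3),\qquad K(k,i)=-qK(3,i)\qquad(i\in V_1\cup V_2).
\]
For $i\in V_1$ and $j\in V_2$, the two cyclic products of $\{i,j,k\}$ are therefore those of $\{i,j,3\}$ multiplied by $pq$. They are equal by Step 3, and $\{i,j,k\}$ is persistent by (b).

All transversal triples are thus persistent. In particular they are symmetrizable for $G$.

\step{5} We prove \eqref{core}, which completes the proof of Theorem \ref{T2}.

For each $i$, set $\delta_i=K(i,a)/K(a,i)>0$, where $a\in T$ is not in the part of $i$. The two possible choices of $a$ agree, by \eqref{cyc}. If $i$ and $j$ lie in different parts, apply \eqref{cyc} to $i$, $j$ and the element of $T$ in the third part. This gives $K(i,j)/K(j,i)=\delta_i/\delta_j$. Replacing $K(i,j)$ by $K(i,j)\sqrt{\delta_j/\delta_i}$, we may assume that $K(i,j)=K(j,i)$ whenever $i$ and $j$ lie in different parts.

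Join $i$ and $j$ by an edge when $K(i,j)\ne K(j,i)$, and let the blocks $B_1,\dots,B_m$ be the connected components of this graph. Each block lies in one part, so $m\ge3$. Let $\{i,i'\}$ be an edge of a block $B$, and take $j,k$ in two distinct other blocks. The triples $\{j,k,i\}$ and $\{j,k,i'\}$ are symmetrizable, hence persistent, while $\{j,i,i'\}$ is not symmetrizable. Lemma \ref{four} gives
\[
K(j,i)/K(j,i')=K(k,i)/K(k,i').
\]
Since there are at least two blocks other than $B$, this ratio is the same for all $j\notin B$. As $B$ is connected, the columns of $K_{B^c\times B}$ are proportional. Choose $i_a\in B_a$ for each $a$, and define $w_i$, for $i\in B_a$, by $K(j,i)=w_iK(j,i_a)$ for $j\notin B_a$. The symmetry between distinct blocks yields
\begin{equation}\label{Kcore}
K(i,j)=K(j,i)=w_iK(i_a,i_b)w_j\qquad(i\in B_a,\ j\in B_b,\ a\ne b).
\end{equation}

It remains to return to $G$. By \eqref{Kcore}, $G_x=N+UC_0V^t$. Here $N$ is the block diagonal part of $G_x$, the matrix $C_0$ is symmetric with zero diagonal, and the $a$th columns of $U$ and $V$ are supported by $B_a$. The matrix $R=I-XN$ is invertible. Indeed, with $X_a=\Diag(x1_{B_a})$, its $a$th block has determinant
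\[
|I-X_aG_x|=|I+(X-X_a)G|\,/\,|I+XG|>0 .
\]
The matrix $\Delta=V^tR^{-1}XU$ is diagonal, and $|I-\Delta C_0|=|I-XG_x|/|R|\ne0$. Woodbury's identity gives
\[
G=G_x(I-XG_x)^{-1}=NR^{-1}+(I-NX)^{-1}U\,C\,V^tR^{-1},\qquad C=C_0(I-\Delta C_0)^{-1}.
\]
The matrix $C$ is symmetric, and $N$, $R$ and $I-NX$ are block diagonal. This proves \eqref{core}.

\step{6} We prove Theorem \ref{T1}(ii).

The $3\times3$-matrix $C=3I-J$ is the Gram matrix of three pairwise nonparallel vectors of the plane. By Lemma \ref{gram} it is a $\beta$-kernel, hence $\beta$-positive, for all $\beta\ge1/2$. Apply Lemma \ref{subs} to the given partition, with $u=v=(1,\dots,1)$ and with $N(i,j)=1$ when $i<j$ are in the same part. For large $\lambda$, the matrix $G=(\lambda I-M)^{-1}$ is a $\beta$-kernel. For $i\ne j$, as $\lambda\to\infty$,
\[
\lambda^2G(i,j)\longrightarrow M(i,j)=
\begin{cases}
3&\text{if $i<j$ are in the same part},\\
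2&\text{if $i>j$ are in the same part},\\
-1&\text{if $i$ and $j$ are in different parts}.
\end{cases}
\]
So, for large $\lambda$, the kernel $G$ is irreducible and its transversal triples are negative. By Lemma \ref{neg}, they are symmetrizable and the vector is not infinitely divisible. For any other triple, the two cyclic products of $M$ are $3$ and $2$, or $18$ and $12$. Such a triple is not symmetrizable for $G$ when $\lambda$ is large. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

We first construct an indefinite symmetric matrix which is $\beta$-positive for some $\beta$, but for no small $\beta$. We then turn it into a kernel by means of long paths.

\step{1} A real symmetric matrix $\begin{pmatrix}P&F\\F^t&Q\end{pmatrix}$ is $1$-positive whenever $P$ and $Q$ are positive semidefinite, whatever $F$ is.

This is an argument of Lieb \cite{Li}; see \cite{BFI} for a version with hafnians. By MacMahon's master theorem, the Taylor coefficients in question are positive multiples of the permanents of the matrices obtained by repeating indexes. These have the same form, so it suffices to show that a matrix of this form has a nonnegative permanent. Sort the permutations according to the rows and columns that they use in $F$ and $F^t$. The permanent becomes
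\[
\sum_{s\ge0}\ \sum_{|\alpha|=|\alpha'|=|\gamma|=|\gamma'|=s}
\per F_{\alpha\times\gamma}\ \per F_{\alpha'\times\gamma'}\ \per P_{\alpha^c\times\alpha'^c}\ \per Q_{\gamma^c\times\gamma'^c}.
\]
For fixed $s$, the matrices $(\per P_{\alpha^c\times\alpha'^c})_{\alpha,\alpha'}$ and $(\per Q_{\gamma^c\times\gamma'^c})_{\gamma,\gamma'}$ are Gram matrices of symmetrized tensors. The inner sum is a value of the quadratic form of their tensor product, so it is nonnegative.

\step{2} We define a matrix $C$ and show that it is $2^n$-positive.

Let $\xi_1,\dots,\xi_m$, with $m=2n^2$, be the unit vectors $\pm e_i$ and $(\pm e_i\pm e_j)/\sqrt2$, $i<j$, of $\R^n$. We have $\sum_a\xi_a=0$ and $\sum_a\xi_a\xi_a^t=(m/n)I$, and the $\xi_a\xi_a^t$ span the symmetric matrices. Set
\[
C=\Pi_1-\Pi_0,\qquad \Pi_1(a,b)=\frac nm\langle\xi_a,\xi_b\rangle,\qquad \Pi_0(a,b)=\frac1m .
\]
The matrices $\Pi_0$ and $\Pi_1$ are orthogonal projections with $\Pi_0\Pi_1=0$, so $\|C\|=1$. Since $n\ge3$, no entry of $C$ is zero.

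As in Tsirelson's construction \cite{T}, we represent unit vectors by involutions. Let $q=2^n$, and let
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(n-j)},\qquad 1\le j\le n .
\]
These $q\times q$-matrices are symmetric, orthogonal and pairwise anticommuting. Hence $S_a=\sum_j\xi_a(j)\gamma_j$ is symmetric and $S_a^2=I$.

Fix a sign $\theta=\pm1$, and let $v_a\in\R^q$ satisfy $S_av_a=\theta v_a$ for all $a$. With $w_j=\sum_a\xi_a(j)v_a$, we have $\sum_av_a=\theta\sum_j\gamma_jw_j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cliff}
m\sum_{a,b}C(a,b)\langle v_a,v_b\rangle=n\sum_j\|w_j\|^2-\Big\|\sum_av_a\Big\|^2\ge0 .
\end{equation}
Let $\widehat C$ be the matrix of $C\otimes I_q$ when the $a$th copy of $\R^q$ is given an orthonormal basis of eigenvectors of $S_a$. Split its indexes according to the eigenvalue. By \eqref{cliff} both diagonal blocks are positive semidefinite, so $\widehat C$ is $1$-positive by Step 1. The change of basis commutes with $Z\otimes I_q$. Hence $|I-ZC|^{-q}=|I-(Z\otimes I_q)\widehat C|^{-1}$ has nonnegative coefficients.

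\step{3} The matrix $C$ is not $\beta$-positive for any $\beta\le(n-1)/2$.

Suppose that it is. Since $\|C\|=1$, for $0<t<1$ the function
\[
\big(|I-tZC|\,/\,|I-tC|\big)^{-\beta}=\big|I+(I-Z)\,tC(I-tC)^{-1}\big|^{-\beta}
\]
is the generating function of a random vector $\kappa_t$ with nonnegative integer coordinates. As $t\to1$, we have $(1-t)\,tC(I-tC)^{-1}\to\Pi_1$. So the Laplace transform of $(1-t)\kappa_t$ tends to $|I+X\Pi_1|^{-\beta}$, and $\Pi_1$ is a $\beta$-kernel. By Lemma \ref{gram}, $\nu=2\beta$ is an integer, and $\nu<n$.

Let $\sigma_1,\dots,\sigma_m$ be independent and uniform on the unit sphere of $\R^\nu$. The following function is entire and even in each variable:
\[
\Phi(r)=\E\exp\Big\{\sum_{a,b}C(a,b)r_ar_b\langle\sigma_a,\sigma_b\rangle\Big\}=\sum_kc_k\prod_ar_a^{2k_a}.
\]
Let $\tau_1,\dots,\tau_m$ be gamma variables of shape $\beta$, independent of each other and of the $\sigma_a$. Then $\sqrt{\tau_a}\,\sigma_a$ is Gaussian with covariance $I_\nu/2$. For small $z\ge0$ we get
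\[
|I-ZC|^{-\beta}=\E\,\Phi\big((\sqrt{z_a\tau_a})_a\big)=\sum_kc_k\prod_a\E[\tau_a^{k_a}]\,z_a^{k_a}.
\]
The interchange is justified because the series of $\Phi$ is majorized by that of $\exp\sum_{a,b}|C(a,b)|r_ar_b$. So all the $c_k$ are nonnegative. Taking all the $r_a$ equal, we find that every moment of
\[
H=\sum_{a,b}C(a,b)\langle\sigma_a,\sigma_b\rangle=\|\Pi_1\sigma\|_2^2-\|\Pi_0\sigma\|_2^2
\]
is nonnegative. Here $\sigma$ is the $m\times\nu$-matrix with rows $\sigma_a$, and its Hilbert--Schmidt norm satisfies $\|\sigma\|_2^2=m$.

When all the $\sigma_a$ are equal, $H=-m$. If the maximum of $H$ on the product of spheres were less than $m$, its odd moments of high order would be negative. So $H=m$ for some $\sigma$, which forces $\sigma=\Pi_1\sigma$. This means that $\sigma_a=F\xi_a$ for a linear map $F:\R^n\to\R^\nu$. Then $\xi_a^t(F^tF-I)\xi_a=0$ for all $a$, so $F^tF=I$. This contradicts $\nu<n$.

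\step{4} We pass from $C$ to a permanental kernel.

Apply Lemma \ref{subs} to $C/2$, with $\lambda=1$ and with $m$ paths of $L$ elements each. By Step 2, $G^{(L)}=(I-M)^{-1}$ is a $2^n$-kernel. It is irreducible because $M$ is.

Set $\beta_0=(n-1)/2$. Suppose that, for every $L$, there is a permanental vector $\psi^{(L)}$ with kernel $G^{(L)}$ and index $\beta_L\le\beta_0$. Adding independent copies, we may assume that $\beta_0/2\le\beta_L\le\beta_0$. Along a subsequence, $\beta_L\to\beta\in(0,\beta_0]$. By \eqref{subst}, the Laplace transform at $s\in\R_+^m$ of the vector $(L^{-1}\sum_{i\in B_a}\psi^{(L)}_i)_{a\le m}$ is
\[
\bigg(\prod_a(1+s_a/L)^L\ \frac{|I-\frac12\Diag((1+s_a/L)^{-L})\,C|}{|I-\frac12C|}\bigg)^{-\beta_L}.
\]
Write $|I-\frac12ZC|^{-\beta}=\sum_kf_kz^k$, where $\sum_k|f_k|<\infty$. The above transforms converge to
\[
|I-\tfrac12C|^{\beta}\sum_kf_k\prod_ae^{-s_a(k_a+\beta)} .
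\]
By the continuity theorem, this is the Laplace transform of a probability measure. A finite signed measure on $\R_+^m$ is determined by its Laplace transform, so all the $f_k$ are nonnegative. This contradicts Step 3. Hence some $G^{(L)}$ has the required properties. \qed

\section{Remarks and examples}\label{S5}

The kernels of Theorem \ref{T3} have a large dimension. Here is a small one that already fails to be a $1/2$-kernel.

\begin{Proposition}\label{five}
The inverse of
\[
A=\begin{pmatrix}
3&-1&0&0&0\\
0&3&1&0&1\\
0&0&3&-1&0\\
1&0&-1&3&1\\
1&0&1&0&2
\end{pmatrix}
\]
is a $1$-kernel, but not a $1/2$-kernel.
\end{Proposition}

\begin{proof}
The matrix $C=\Diag(1,2,2)-J$ has norm $2$, and its principal submatrices on $\{1\}$ and $\{2,3\}$ are positive semidefinite. It is $1$-positive by Step 1 of Section \ref{S4}. Lemma \ref{subs}, with the paths $\{1,2\},\{3,4\},\{5\}$ and $\lambda=3$, gives $A=3I-M$ and the first assertion. With $y_i=3+x_i$, formula \eqref{subst} also gives
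\[
|A+X|=p_1p_2p_3+p_1p_2+p_1p_3+p_2p_3,\qquad p_1=y_1y_2-1,\quad p_2=y_3y_4-2,\quad p_3=y_5-2 .
\]

Suppose that $A^{-1}$ is a $1/2$-kernel. The point $x$ corresponding to $y=(3,3,1,2,2+\eps^2)$ is admissible, because $p_1,p_3>0$ and $p_2\ge0$ on the segment from $0$ to $x$. At this point $|A+X|=8\eps^2$. Under the corresponding weighted law, consider the vector
\[
\big(\psi_1,\ \psi_2,\ \eps(\psi_3+2\psi_4-4\psi_5),\ \eps^2\psi_5\big).
\]
Its Laplace transform at $(s_1,s_2,\eta,\zeta)$ involves the values
\[
p_1=w-1,\qquad p_2=4\eps\eta+2\eps^2\eta^2,\qquad p_3=\eps^2(1+\zeta)-4\eps\eta,
\]
where $w=(3+s_1)(3+s_2)$. For these values, as $\eps\to0$,
\[
\eps^{-2}|A+X|\longrightarrow(w-1)(1+\zeta-\kappa\eta^2),\qquad \kappa=\frac{14w+2}{w-1},
\]
uniformly near the origin. By Lemma \ref{tilt}, the Laplace transforms converge on a fixed neighborhood of the origin. So there is a random vector $(\phi_1,\phi_2,R,S)$, with $\phi_1,\phi_2\ge0$, whose Laplace transform there is $\big((w-1)(1+\zeta-\kappa\eta^2)/8\big)^{-1/2}$.

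Fix small $s_1,s_2\ge0$ and weight its law by $e^{-s_1\phi_1-s_2\phi_2}$. After normalization, $S$ is gamma distributed with shape $1/2$, and given $S$ the variable $R$ is centered Gaussian with variance $2\kappa S$. Consequently
\[
\E\big[e^{-s_1\phi_1-s_2\phi_2}\,e^{-R^2/(2S)}\big]=\Big(\frac{(w-1)(1+2\kappa)}8\Big)^{-1/2}=\Big(\frac{29w+3}8\Big)^{-1/2}.
\]
By analyticity this holds for all $s_1,s_2\ge0$. Under the weight $e^{-R^2/(2S)}$, the pair $(\phi_1,\phi_2)$ is thus permanental, and its kernel is the inverse of $\begin{pmatrix}3&1\\-3/29&3\end{pmatrix}$. This contradicts \eqref{sign}.
\end{proof}

\begin{Proposition}
In dimension $d\le4$, every permanental kernel is a $1/2$-kernel.
\end{Proposition}

\begin{proof}
We may assume that the kernel $G$ is irreducible and that the vector is not infinitely divisible. It suffices to treat the kernel $K$ of \eqref{Kcore}, because in Section \ref{S3} we have $G=(G_x)_{-x}$ and $-x$ is admissible for $G_x$. If all the blocks are singletons, $K$ is a covariance matrix.

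Otherwise there is a block $B$ of size two, and the two other blocks are singletons. Let $S$ be their union, $Q=K_{S\times S}$ and $w=(w_i)_{i\in B}$. For $i\in B$, the restriction of $K$ to $S\cup\{i\}$ is symmetric and positive semidefinite. Hence $K_{S\times B}=Qb\,w^t$ for some vector $b$. Set $K'=K_{B\times B}-(b^tQb)\,ww^t$. For $x\ge0$ supported by $S$, formula \eqref{schur} gives
\[
(K_x)_{B\times B}=K'+(b^tQ_xb)\,ww^t,\qquad (K_x)_{S\times B}=\big((K_x)_{B\times S}\big)^t=Q_xb\,w^t .
\]
When $x=(t,t)$ and $t\to\infty$, we have $Q_x\to0$. So $K'$ is a permanental kernel of dimension $2$, and by \eqref{sign} it has the principal minors of a covariance matrix.

For $y\ge0$ supported by $B$, set $h(y)=w^t(I+YK')^{-1}Yw$. Define $h_x$ in the same way, with $(K_x)_{B\times B}$ in place of $K'$. Choose $a\in S$ with $(Q_xb)_a\ne0$. Then
\[
K_{x+y}(a,a)=K_x(a,a)-(Q_xb)_a^2\,h_x(y).
\]
The triple $B\cup\{a\}$ is not symmetrizable for $K$, so by Lemma \ref{neg}(ii) it is negative for no $K_{x+y}$. All products along closed walks in this triple are therefore nonnegative. By \eqref{der}, the first derivatives of $h_x$ are completely monotone. Letting $t\to\infty$, we see that $h\ge0$ and that $e^{-sh}$ is a Laplace transform for every $s\ge0$.

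Finally,
\[
|I+(X+Y)K|=|I+XQ|\,|I+YK'|\,\big(1+(b^tQ_xb)\,h(y)\big)=|I+YK'|\ \big|I+(X+h(y)bb^t)Q\big| .
\]
If $\eta$ is a centered Gaussian vector with covariance $Q/2$, it follows that
\[
|I+(X+Y)K|^{-1/2}=|I+YK'|^{-1/2}\ \E\exp\Big\{-\sum_{a\in S}x_a\eta_a^2-h(y)\langle b,\eta\rangle^2\Big\},
\]
which is a Laplace transform in $(x,y)$.
\end{proof}

\begin{Remark}
Applying Theorem \ref{T2} to each strongly connected component shows that every permanental vector with index $\beta<1/2$ is infinitely divisible, whatever its kernel. By Theorem \ref{T1}(ii), the value $1/2$ is optimal in each dimension $d\ge3$.
\end{Remark}

\begin{Remark}
Theorem \ref{T1} is sharp, but the form \eqref{core} is only a necessary condition. We do not obtain a list of all the $\beta$-kernels. Theorem \ref{T3} shows that such a list must depend on $\beta$: for each $\beta$, some permanental kernel is missing from it.
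\end{Remark}

\end{document}
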